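\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.0in]{geometry}
\usepackage{cite}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\gap}{gap}
\newcommand*{\dotleq}{\mathrel{\dot{\leq}}}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{MIMO Networks Without CSIT: Approximate Capacity Under Arbitrary Message Sets and GDoF Optimality of Superposition Coding for the Broadcast Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study fully connected fading MIMO networks in which the receivers know the channel and the transmitters know only its statistics. Receivers may differ both in their numbers of antennas and in their signal-to-noise ratios (SNRs). We consider two regimes. In the ordered regime, a receiver with more antennas has no lower SNR, and each message may be available at any set of transmit antennas and demanded by any set of receivers. For Rayleigh block fading with any coherence time, we determine the capacity region to within a constant gap, and show that layered superposition attains it. Taking equal SNRs gives the degrees-of-freedom (DoF) regions of X, cognitive, cellular and multicast networks with any number of users and any antenna configuration. The converse telescopes a single entropy along a path on which receive antennas are added, messages are revealed and transmit antennas are released. The characterization extends to finite precision channel state information at the transmitters (CSIT), with a gap of order $\log\log\mathrm{SNR}$. The second regime is the $K$-user MIMO broadcast channel with private messages and arbitrary antennas and SNRs, which is not degraded in general. Under finite precision CSIT, including i.i.d.\ Rayleigh fading, we show that superposition coding achieves its generalized DoF (GDoF) region, which we give explicitly. The converse uses aligned images to identify the input digits that each receiver is able to decode.
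\end{abstract}

\section{Introduction}
Much of the capacity of multi-antenna networks depends on channel state information at the transmitters (CSIT). With perfect CSIT, dirty paper coding achieves the capacity region of the MIMO broadcast channel (BC) \cite{WSS}, and interference alignment gives each of $K$ interfering users half of its interference-free degrees of freedom (DoF) \cite{CJ}. When the transmitters know only the fading statistics, the usual tools are power control, superposition and processing at the receivers. It is natural to ask whether these suffice. The answer is not evident, since some fading patterns permit alignment with no CSIT at all \cite{BIA}.

For homogeneous fading, answers are known mainly when there are two users, or when the receivers differ in only one respect. With single-antenna receivers, isotropic fading makes additional transmit antennas useless for the DoF of the BC \cite{JG}, and the capacity of the two-user scalar fading BC is known to within a constant gap \cite{TY}. With multi-antenna receivers of equal strength, time division achieves the DoF region of the BC \cite{HJSV,VV1}. The DoF region of the two-user MIMO interference channel was found for most antenna configurations in \cite{HJSV,VV1}, and was completed by Zhu and Guo \cite{ZG}. Vaze and Varanasi then completed the two-user cognitive channel \cite{VV2}. For $K$-user interference, X and cognitive networks, the characterizations in \cite{VV1} require either symmetric antenna numbers, or transmitters with at least as many antennas as their receivers.

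A second line of work drops the assumption that all links fade identically and asks only that CSIT have finite precision. Its main tool is the aligned images (AI) bound of Davoodi and Jafar \cite{DJ}. Applications to MIMO networks include the two-user BC \cite{DJbc} and the symmetric $K$-user interference channel \cite{DJic}. Joudeh and Caire \cite{JC} showed how to reach large asymmetric networks of single-antenna nodes. They order the users, reveal messages along that order so that the entropy terms telescope, and bound what remains using AI. Where they prove that cooperative superposition is optimal, they match this converse to a Minkowski sum of polymatroids. In this paper we use that strategy on two questions about multi-antenna receivers, which are not considered in \cite{JC}.

\emph{Q1. Networks With Arbitrary Antennas and Message Sets:} What is the capacity region, even to first order, of a MIMO network without CSIT when the numbers of users and antennas, and the pattern of message sharing, are arbitrary? The tight two-user bounds \cite{ZG,VV2} split the signal space of one receiver into the part reached by a given transmitter and its complement. A general network has many such splittings, and they interact when transmitters share messages or serve several receivers.

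\emph{Q2. Broadcasting to Unequal Receivers:} What is the generalized DoF (GDoF) region \cite{ETW} of the $K$-user MIMO BC without CSIT? A distant receiver with many antennas and a nearby receiver with few are not degraded with respect to one another. The converses in \cite{JG,HJSV,VV1} do not cover this situation tightly, and time division is no longer optimal.

\subsection{Overview of Results}
Theorem \ref{th:rayleigh} answers Q1 for Rayleigh block fading with any coherence time. It gives the capacity region to within an explicit constant whenever the receivers have the same order in antennas as in signal-to-noise ratio (SNR). The constant does not depend on the SNRs, the coherence time or the message set. Equal SNRs always meet the condition, so the DoF region is determined for every antenna configuration and every message set. Theorem \ref{th:finite} extends the characterization to finite precision CSIT, with a gap of order $\log\log\mathrm{SNR}$.

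Theorem \ref{th:bc} answers Q2 under finite precision CSIT, with no condition on antennas or SNRs. The GDoF region is the convex hull of explicit polytopes, one for each set of active users, and superposition coding achieves it. To our knowledge, neither question has a published answer beyond special cases such as those above.

The AI bound used in \cite{JC} compares two single-antenna receivers, and we need two new tools in its place. The first is a pair of entropy inequalities that exchange a transmit antenna for a receive antenna at constant cost (Lemma \ref{lem:array}). The second is a form of the AI bound that produces, for each receiver, the digits of the channel input that it can decode (Lemma \ref{lem:depth}).

\subsection{Notation}
We write $\langle n\rangle=\{1,\ldots,n\}$, $\langle m:n\rangle=\{m,\ldots,n\}$ and $(a)^+=\max\{a,0\}$. Logarithms are to base $2$. For a tuple $\mathbf{R}$, we let $R(\mathcal{S})=\sum_{j\in\mathcal{S}}R_j$. The symbol $\oplus$ denotes the Minkowski sum, and $\vee$ and $\wedge$ denote the entrywise maximum and minimum. A minimum over the empty set is taken to be $0$. Finally, $\theta_n=(\log e)\sum_{i=1}^n 1/i$, with $\theta_0=0$.

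\section{Problem Setting}
The network has $M$ transmit antennas in total and $K$ receivers. Receiver $k$ has $N_k$ antennas and SNR $\gamma_k\geq1$. In channel use $t\in\langle T\rangle$, it observes
\begin{equation}
Y_k(t)=G_k(t)X(t)+\gamma_k^{-1/2}Z_k(t),
\end{equation}
where $X(t)\in\mathbb{C}^M$, $G_k(t)\in\mathbb{C}^{N_k\times M}$, and $Z_k(t)$ is white noise with $\mathcal{CN}(0,1)$ entries. Each antenna $m$ satisfies $\frac1T\sum_t\E|X_m(t)|^2\leq1$. Bold letters such as $\bm{X}$ denote sequences over $\langle T\rangle$. We set
\[
N=\max_kN_k,\quad \bar N_k=\min\{M,N_k\},\quad \bar N=\min\{M,N\},\quad \lambda_k=\log\gamma_k,\quad\lambda_{\max}=\max_k\lambda_k.
\]

\subsection{Fading Models}
Receiver $k$ knows $\bm{G}_k$. The messages, the fading and the noise are mutually independent, and the encoders do not observe the fading. We use two models.

\emph{Rayleigh block fading.} The entries of $G_k(t)$ are i.i.d.\ $\mathcal{CN}(0,1)$. They stay constant over coherence blocks of any fixed length, common to all links, and are independent across blocks.

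\emph{Finite precision CSIT.} The real and imaginary parts of the coefficients satisfy the bounded density assumption of \cite{DJ}. That is, any $s$ of them have a joint density at most $f_{\max}^s$ given any of the others, where $1\leq f_{\max}<\infty$. Each coefficient has second moment at most $\sigma^2$. Its power averaged over a time window exceeds $\sigma^2$ with a probability that vanishes, uniformly in the position of the window, as the window grows.

In the second model the links need not be identically distributed, zero-mean or independent. Rayleigh fading with coherence time one belongs to both models.

\subsection{Message Sets}
There are $J$ independent uniform messages $W_1,\ldots,W_J$, with rates $R_1,\ldots,R_J$. Message $W_j$ is available at a non-empty set of antennas $\mathcal{A}_j\subseteq\langle M\rangle$, and is demanded by a non-empty set of receivers $\mathcal{B}_j\subseteq\langle K\rangle$. The codeword of antenna $m$ is a function of $(W_j:m\in\mathcal{A}_j)$. Broadcast, interference, X, cognitive, cellular and multicast networks are all obtained by choosing these sets, as is any pattern of cooperation through message sharing.

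The capacity region $\mathcal{C}$ is the closure of the set of rate tuples achievable with vanishing error probability. For $\gamma_k=P^{\alpha_k}$, the GDoF region $\mathcal{D}$ is the set of limits of $\mathbf{R}(P)/\log P$ as $P\to\infty$, with $\mathbf{R}(P)\in\mathcal{C}$. The DoF region is the case $\alpha_1=\cdots=\alpha_K=1$.

\section{Regimes of Interest and Useful Definitions}
\subsection{Ordered and Broadcast Regimes}
\begin{definition}
\textbf{(Ordered Regime).} The message set is arbitrary, and the receivers can be labeled so that $N_1\leq\cdots\leq N_K$ and $\gamma_1\leq\cdots\leq\gamma_K$. In this regime, $\kappa_j=\min\mathcal{B}_j$ denotes the weakest receiver that demands $W_j$. \hfill$\lozenge$
\end{definition}

\begin{definition}
\textbf{(Broadcast Regime).} Here $J=K$, $\mathcal{A}_k=\langle M\rangle$ and $\mathcal{B}_k=\{k\}$. Receivers are labeled so that $\gamma_1\leq\cdots\leq\gamma_K$, and $N_1,\ldots,N_K$ are arbitrary. \hfill$\lozenge$
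\end{definition}

\subsection{Useful Definitions}
A normalized, non-decreasing and submodular set function $f$ defines the polymatroid of all $\mathbf{R}\geq\mathbf{0}$ with $R(\mathcal{S})\leq f(\mathcal{S})$ for every $\mathcal{S}$. We use two standard facts \cite[Ch.~44]{Sch}. First, the polymatroid of $f+g$ is the Minkowski sum of those of $f$ and $g$ \cite[Th.~44.6]{Sch}. Second, every vertex is greedy: for some sequence $j_1,\ldots,j_p$, its $j_i$-th entry is $f(\{j_1,\ldots,j_i\})-f(\{j_1,\ldots,j_{i-1}\})$, and its other entries are zero.

\begin{definition}
\textbf{(Layered Superposition Region).} In the ordered regime, let $\mathcal{P}_k$ be the polymatroid of the truncated coverage function
\begin{equation}
r_k(\mathcal{S})=\min\Big\{N_k,\ \Big|\bigcup_{j\in\mathcal{S}:\,\kappa_j\geq k}\mathcal{A}_j\Big|\Big\},\quad\mathcal{S}\subseteq\langle J\rangle.
\end{equation}
The region $\mathcal{R}^{\mathrm{LS}}(\bm{\lambda})$ consists of all $\mathbf{R}\in\mathbb{R}_+^J$ for which there are levels $0=b_0\leq b_1\leq\cdots\leq b_K$, with $b_k\leq\lambda_k$, such that
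\begin{equation}
\label{eq:LS}
R(\mathcal{S})\leq\sum_{k=1}^K(b_k-b_{k-1})\,r_k(\mathcal{S}),\quad\forall\mathcal{S}\subseteq\langle J\rangle.
\end{equation}
For fixed levels, \eqref{eq:LS} describes $\bigoplus_k(b_k-b_{k-1})\mathcal{P}_k$. \hfill$\lozenge$
\end{definition}

\begin{definition}
\label{def:BC}
\textbf{(Broadcast Region).} In the broadcast regime, consider a set of active users $\mathcal{K}=\{k_1<\cdots<k_p\}$. With $\lambda_{k_0}=0$, define
\begin{equation}
\label{eq:Ci}
C_i=\sum_{l=1}^{i}(\lambda_{k_l}-\lambda_{k_{l-1}})\min\{\bar N_{k_l},\ldots,\bar N_{k_i}\},\quad i\in\langle 0:p\rangle.
\end{equation}
Let $\mathcal{R}_{\mathcal{K}}$ be the set of all $\mathbf{R}\in\mathbb{R}_+^K$ that vanish outside $\mathcal{K}$ and satisfy $R_{k_1}+\cdots+R_{k_i}\leq C_i$ for every $i$. The region $\mathcal{R}^{\mathrm{BC}}(\bm{\lambda})$ is the convex hull of the union of all $\mathcal{R}_{\mathcal{K}}$. \hfill$\lozenge$
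\end{definition}

\begin{definition}
\textbf{(Gap).} We write $\gap(\mathcal{C},\mathcal{R})\leq\Delta$ if every point of either region is within $\ell_1$ distance $\Delta$ of the other. The gap is therefore a total over all messages. \hfill$\lozenge$
\end{definition}

Both $\mathcal{R}^{\mathrm{LS}}$ and $\mathcal{R}^{\mathrm{BC}}$ scale in proportion to $\bm{\lambda}$. A gap of $o(\log P)$ hence identifies the GDoF region.

\section{Main Results and Insights}
\subsection{Networks With Arbitrary Message Sets}
\begin{theorem}
\label{th:rayleigh}
In the ordered regime, under Rayleigh block fading with any coherence time,
\begin{equation}
\gap\big(\mathcal{C},\mathcal{R}^{\mathrm{LS}}(\bm{\lambda})\big)\leq K\bar N\log\big(2K(M+1)N^2\big).
\end{equation}
In particular, $\mathcal{D}=\mathcal{R}^{\mathrm{LS}}(\bm{\alpha})$.
\end{theorem}

\begin{theorem}
\label{th:finite}
In the ordered regime, under finite precision CSIT, $\gap(\mathcal{C},\mathcal{R}^{\mathrm{LS}}(\bm{\lambda}))\leq c\log(2+\lambda_{\max})$, where $c$ depends only on $K,M,N,f_{\max}$ and $\sigma^2$. In particular, $\mathcal{D}=\mathcal{R}^{\mathrm{LS}}(\bm{\alpha})$.
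\end{theorem}

The converses are proved in Sections \ref{sec:conv1} and \ref{sec:conv2}, and achievability in Section \ref{sec:ach1}. In the optimal scheme, layer $k$ occupies the power levels between $b_{k-1}$ and $b_k$, counted downward from full power. It carries at most $N_k$ streams, and receivers $k,\ldots,K$ decode all of them.

With equal SNRs the region takes a simple form:
\begin{equation}
\label{eq:dof}
\mathcal{D}=\mathrm{conv}\big(\mathcal{P}_1\cup\cdots\cup\mathcal{P}_K\big).
\end{equation}
In words, it is DoF optimal to share time among configurations in which every served receiver can separate all active streams. This holds for every message set, so no form of alignment improves the DoF. The DoF regions found for these networks under Rayleigh fading in \cite{HJSV,VV1,ZG,VV2} are instances of \eqref{eq:dof}. For general SNRs, giving each power level to the best layer that can use it shows that the sum-GDoF is $\sum_k(\alpha_k-\alpha_{k-1})\max_{l\geq k}r_l(\langle J\rangle)$, where $\alpha_0=0$.

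As an example, take three transmitters with $1$, $1$ and $5$ antennas, serving receivers with $2$, $3$ and $5$ antennas respectively. Let the second transmitter also know $W_1$. With $b_3=\alpha_3$, the bounds \eqref{eq:LS} reduce to $d_1\leq2b_1$, $d_2\leq b_2$, $d_1+d_2\leq b_1+b_2$ and $d_1+d_2+d_3\leq5\alpha_3-b_1-2b_2$. Eliminating the levels leaves $d_1\leq2\alpha_1$, $d_2\leq\alpha_2$, $d_1+d_2\leq\alpha_1+\alpha_2$ and
\[
2(d_1+d_2)+d_3+\max\Big\{d_2,\ \frac{d_1+d_2}{2},\ d_1+d_2-\alpha_1\Big\}\leq5\alpha_3.
\]

\subsection{The MIMO Broadcast Channel}
\begin{theorem}
\label{th:bc}
In the broadcast regime, under finite precision CSIT, $\gap(\mathcal{C},\mathcal{R}^{\mathrm{BC}}(\bm{\lambda}))\leq c\log(2+\lambda_{\max})$, where $c$ depends only on $K,M,N,f_{\max}$ and $\sigma^2$. In particular, $\mathcal{D}=\mathcal{R}^{\mathrm{BC}}(\bm{\alpha})$, and superposition coding with time sharing is GDoF optimal.
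\end{theorem}

The proof is given in Sections \ref{sec:conv3}, \ref{sec:ach2} and \ref{sec:match}. Since $C_i\leq\bar N_{k_i}\lambda_{k_i}$, the sum-GDoF is $\max_k\bar N_k\alpha_k$, and is attained by serving one user.

The rest of the region needs superposition. Let $M=N_1=3$, $N_2=1$ and $\alpha_2=1$. For $\alpha_1=1/2$, the region is the time-division triangle with corners $(3/2,0)$ and $(0,1)$. For $\alpha_1=1/4$, it is given by $d_1\leq3/4$ and $d_1+d_2\leq1$. At the corner $(3/4,1/4)$, the top layer is too dense for the single-antenna receiver to decode first, and this receiver decodes the two layers jointly.

\begin{remark}
In Theorems \ref{th:finite} and \ref{th:bc} the GDoF regions are exact, but we do not prove a constant gap. These two theorems cover Rayleigh fading with coherence time one only. In all three theorems, the SNR exponent of a link depends only on its receiver. \hfill$\lozenge$
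\end{remark}

\section{Outer Bounds}
Fix a sequence of codes with vanishing error probability. Terms from Fano's inequality vanish after normalization by $T$, and we omit them.

\subsection{Virtual Arrays}
Consider Rayleigh block fading. The \emph{virtual array} $(n,\gamma)$ is a receiver with $n$ antennas and SNR $\gamma\geq1$, whose fading follows the same model. When it hears only the transmit antennas in $\mathcal{M}\subseteq\langle M\rangle$, its output is $Y(t)=G(t)X_{\mathcal{M}}(t)+\gamma^{-1/2}Z(t)$. For a collection of messages $U$, define
\[
h_{\mathcal{M}}(n,\gamma|U)=\tfrac1Th(\bm{Y}|\bm{G},U)-n\log(\pi e),\qquad
\eta_{\mathcal{M}}(n,\gamma|U)=h_{\mathcal{M}}(n+1,\gamma|U)-h_{\mathcal{M}}(n,\gamma|U),
\]
with $h_{\mathcal{M}}(0,\gamma|U)=0$. Thus $\eta_{\mathcal{M}}$ is the normalized entropy of one further antenna given the first $n$.

\begin{lemma}
\label{lem:array}
The following hold for every code and every $U$.
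\begin{enumerate}
\item[(a)] $\eta_{\mathcal{M}}(n,\gamma|U)$ is non-increasing in $n$ and in $\gamma$, and lies in $[-\log\gamma,\log(M+1)]$.
\item[(b)] If $\mathcal{M}'$ is obtained by removing $i\leq n$ antennas from $\mathcal{M}$, then $h_{\mathcal{M}}(n,\gamma|U)-h_{\mathcal{M}'}(n-i,\gamma|U)$ is non-increasing in $\gamma$.
\item[(c)] If $\mathcal{M}'$ is obtained by removing one antenna from $\mathcal{M}$, and $n\geq1$, then
\begin{align}
\label{eq:shift}
\eta_{\mathcal{M}}(n,\gamma|U)&\leq\eta_{\mathcal{M}'}(n-1,\gamma|U)+\theta_n-\theta_{n-1},\\
\label{eq:reflect}
\eta_{\mathcal{M}}(n,\gamma|U)&\leq h_{\mathcal{M}}(n,\gamma|U)-h_{\mathcal{M}'}(n-1,\gamma|U)+2\theta_n-\theta_{n-1}-2.
\end{align}
\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{app:array}. The idea of projecting away from one transmitter comes from the two-user converses \cite{ZG,VV2}. Inequality \eqref{eq:reflect}, which we obtain by a reflection, lets us undo such projections one antenna at a time, even when the antennas send dependent signals.

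\subsection{Rayleigh Outer Bound: Proof of Theorem \ref{th:rayleigh}}
\label{sec:conv1}
The code itself supplies the levels. Set $b_0=-\log(M+1)$ and $b_k=-\eta_{\langle M\rangle}(N_k,\gamma_k)$, with no conditioning on messages. By Lemma \ref{lem:array}(a), we have $b_0\leq b_1\leq\cdots\leq b_K$ and $b_k\leq\lambda_k$. We will show that every non-empty $\mathcal{S}\subseteq\langle J\rangle$ satisfies
\begin{equation}
\label{eq:goal}
R(\mathcal{S})\leq\sum_{k=1}^K(b_k-b_{k-1})r_k(\mathcal{S})+\bar N\log(2N^2).
\end{equation}

\emph{Ordering the transmit antennas.} Let $\nu_m$ be the largest $\kappa_j$ among all $j\in\mathcal{S}$ with $m\in\mathcal{A}_j$, and let $\nu_m=0$ if there is no such $j$. Relabel the antennas so that $\nu_1\geq\cdots\geq\nu_M$, and put $\nu_{M+1}=0$. With $N_0=0$, let $\mu_i=\max\{k\in\langle0:K\rangle:N_k<i\}$. Then $r_k(\mathcal{S})$ is the number of indices $i$ with $\mu_i<k\leq\nu_i$.

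Since $\mu_i$ is non-decreasing, the indices with $\mu_i<\nu_i$ form an interval $\langle r\rangle$, where $1\leq r\leq\bar N$. Hence
\begin{equation}
\label{eq:count}
\sum_{k=1}^K(b_k-b_{k-1})r_k(\mathcal{S})=\sum_{i=1}^r(b_{\nu_i}-b_{\mu_i}).
\end{equation}
The definition of $r$ also gives $N_{\nu_{r+1}}\leq r\leq N_{\nu_r}$.

\emph{Side information.} For $i\in\langle r\rangle$, let $n_i=N_{\nu_i}$ and let $\pi_i$ be the array $(n_i,\gamma_{\nu_i})$. Let $n_{r+1}=r$ and $\pi_{r+1}=(r,\gamma_{\nu_r})$. For $i\in\langle r+1\rangle$, define
\[
U_i=(W_j:j\in\mathcal{S},\ \kappa_j\leq\nu_i),
\]
and let $\rho_i$ be its total rate, so that $\rho_1=R(\mathcal{S})$. Two properties of this choice are used below.
\begin{itemize}
\item When it hears all transmit antennas, $\pi_i$ can decode $U_i$. Indeed, each receiver $k\leq\nu_i$ is a stochastically degraded version of $\pi_i$.
\item A message in $U_i$ but not in $U_{i+1}$ has $\kappa_j>\nu_{i+1}$, so it is available only at antennas in $\langle i\rangle$.
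\end{itemize}

Write $h_i$ and $\eta_i$ for the quantities with $\mathcal{M}=\langle i+1:M\rangle$. For $n\geq i$, we track
\[
E_i(n,\gamma|U)=h_0(n,\gamma|U)-h_i(n-i,\gamma|U).
\]
This is the entropy of the $i$ receive dimensions reached by antennas $1,\ldots,i$, given the other $n-i$ dimensions. Note that $E_0=0$.

\emph{Starting point.} We have $h_0(\pi_{r+1})=\sum_{i=1}^r\eta_0(i-1,\gamma_{\nu_r})$. Since $i-1\geq N_{\mu_i}$ and $\nu_r>\mu_i$, Lemma \ref{lem:array}(a) bounds the $i$-th term by $-b_{\mu_i}$. As $\pi_{r+1}$ decodes $U_{r+1}$, we obtain
\begin{equation}
\label{eq:start}
E_r(\pi_{r+1}|U_{r+1})=h_0(\pi_{r+1}|U_{r+1})\leq-\sum_{i=1}^rb_{\mu_i}-\rho_{r+1}.
\end{equation}
For $i=r,r-1,\ldots,1$, we now take three steps.

\emph{Step 1: Enlarge the array.} Applying \eqref{eq:shift} $i$ times gives, for $n\geq i$,
\[
E_i(n+1,\gamma|U)-E_i(n,\gamma|U)=\eta_0(n,\gamma|U)-\eta_i(n-i,\gamma|U)\leq\theta_n-\theta_{n-i}.
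\]
Raising the SNR does not increase $E_i$, by Lemma \ref{lem:array}(b). Therefore
\begin{equation}
\label{eq:step1}
E_i(\pi_i|U_{i+1})\leq E_i(\pi_{i+1}|U_{i+1})+\sum_{n=n_{i+1}}^{n_i-1}(\theta_n-\theta_{n-i}).
\end{equation}

\emph{Step 2: Reveal messages.} Replacing $U_{i+1}$ with $U_i$ lowers $h_0(\pi_i|\cdot)$ by $\rho_i-\rho_{i+1}$, by Fano's inequality. It leaves $h_i$ unchanged, because the new messages are independent of $(U_{i+1},\bm{X}_{\langle i+1:M\rangle})$. Hence
\begin{equation}
\label{eq:step2}
E_i(\pi_i|U_i)\leq E_i(\pi_i|U_{i+1})-(\rho_i-\rho_{i+1}).
\end{equation}

\emph{Step 3: Release antenna $i$.} Let $m_i=n_i-i+1\geq1$. With all terms taken at SNR $\gamma_{\nu_i}$ and conditioned on $U_i$, we have
\begin{align*}
E_i(n_i)-E_{i-1}(n_i)&=h_{i-1}(m_i)-h_i(m_i-1)\\
&\geq\eta_{i-1}(m_i)-(2\theta_{m_i}-\theta_{m_i-1}-2)\\
&\geq\eta_0(n_i)-(\theta_{n_i}+\theta_{m_i}-\theta_{m_i-1}-2).
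\end{align*}
The first inequality is \eqref{eq:reflect}, and the second uses \eqref{eq:shift} $i-1$ times. Since $\pi_i$ decodes $U_i$, conditioning on $U_i$ does not change the entropy of a further antenna given $\pi_i$. Thus $\eta_0(\pi_i|U_i)=-b_{\nu_i}$, and
\begin{equation}
\label{eq:step3}
E_{i-1}(\pi_i|U_i)\leq E_i(\pi_i|U_i)+b_{\nu_i}+\theta_{n_i}+\theta_{m_i}-\theta_{m_i-1}-2.
\end{equation}

\emph{Summing the steps.} The constants in \eqref{eq:step1} add up to
\[
\sum_{i=1}^r\ \sum_{n=n_{i+1}}^{n_i-1}\ \sum_{l=1}^i\frac{\log e}{n-l+1}=\sum_{l=1}^r\ \sum_{n=r}^{n_l-1}\frac{\log e}{n-l+1}\leq\sum_{l=1}^r\theta_{m_l-1}.
\]
Adding \eqref{eq:start} to \eqref{eq:step1}--\eqref{eq:step3} for all $i$, the entropy terms telescope to $E_0=0$. This leaves
\[
R(\mathcal{S})\leq\sum_{i=1}^r(b_{\nu_i}-b_{\mu_i})+\sum_{i=1}^r(\theta_{n_i}+\theta_{m_i}-2).
\]
Since $2\theta_N-2\leq2\log(eN)-2\leq\log(2N^2)$, the bound \eqref{eq:goal} follows from \eqref{eq:count}.

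The levels do not depend on $\mathcal{S}$, and they converge along a subsequence of block lengths. Replacing each $b_k$ with $(b_k)^+$ shortens the layers by at most $\log(M+1)$ in total. Hence \eqref{eq:LS} holds with $\Gamma=\bar N\log(2(M+1)N^2)$ added to its right-hand side. The function equal to $\Gamma$ on non-empty sets defines a polymatroid. By the Minkowski sum theorem, $\mathbf{R}$ is a point of $\mathcal{R}^{\mathrm{LS}}(\bm{\lambda})$ plus a non-negative tuple whose sum is at most $\Gamma$. This proves the converse part of Theorem \ref{th:rayleigh}.

\subsection{Decodable Digits Under Finite Precision CSIT}
Rotational symmetry is no longer available, so we work with the binary digits of the input. In the rest of this section, $A\dotleq B$ means $A\leq B+cT\log(2+\lambda_{\max})$, where $c$ depends only on $K,M,N,f_{\max}$ and $\sigma^2$.

Let $\ell_k=\lfloor\lambda_k/2\rfloor$. For $x\in\mathbb{C}^M$ and an integer $\ell\geq1$, let $[x]_\ell=\lfloor2^\ell x\rfloor$, where the floor acts on each real coordinate. Let $[x]_0$ be a constant. A \emph{depth vector} $L=(L(1),\ldots,L(T))$ is any function of the messages with entries in $\langle0:\max_k\ell_k\rangle$. We define
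\[
V_L=\Big(L,\ \big([X(t)]_{L(t)}\big)_{t\in\langle T\rangle}\Big),\qquad|L|=\frac2T\sum_{t=1}^T\E L(t).
\]
Every depth vector satisfies $H(L)\dotleq0$. The power constraint also gives $H(\lfloor\bm{X}\rfloor)\dotleq0$.

\begin{lemma}
\label{lem:AI}
For every depth vector $L$ with entries at most $\ell_k$,
\begin{equation}
\label{eq:upper}
I(\bm{X};\bm{Y}_k|\bm{G}_k)\dotleq H(V_L)+TN_k(2\ell_k-|L|).
\end{equation}
Conversely, for every collection of messages $U$, some such $L$ satisfies
\begin{equation}
\label{eq:lower}
H(V_L|U)+TN_k(2\ell_k-|L|)\dotleq I(\bm{X};\bm{Y}_k|\bm{G}_k,U).
\end{equation}
\end{lemma}

The proof is in Appendix \ref{app:AI}. Let $W^{(k)}$ denote the messages demanded by receiver $k$. The next lemma says that these messages are determined by the input digits down to a certain depth, and that those digits carry at most $N_k$ streams beyond any other depth.

\begin{lemma}
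\label{lem:depth}
For each $k$, there is a depth vector $L_k$, with entries at most $\ell_k$, that has the following property. For every depth vector $L$, and every collection of messages $U$ that determines the codewords of all but at most $s$ antennas,
\begin{equation}
\label{eq:depth}
H\big(W^{(k)},V_{L\vee L_k}\,\big|\,V_L,U\big)\dotleq T\min\{N_k,s\}\big(|L\vee L_k|-|L|\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $L_k$ be given by \eqref{eq:lower} with conditioning on $W^{(k)}$. Fano's inequality yields
\[
H(W^{(k)})+I(\bm{X};\bm{Y}_k|\bm{G}_k,W^{(k)})\leq I(\bm{X};\bm{Y}_k|\bm{G}_k).
\]
We bound the left-hand side using \eqref{eq:lower}, and the right-hand side using \eqref{eq:upper} with $L'=L\wedge L_k$. This gives
\begin{equation}
\label{eq:diff}
H(W^{(k)},V_{L_k})-H(V_{L'})\dotleq TN_k(|L_k|-|L'|)=TN_k(|L\vee L_k|-|L|).
\end{equation}
Next, by the chain rule,
\[
H(W^{(k)},V_{L_k}|V_L)\leq H(V_{L'}|V_L)+H(V_{L'}|W^{(k)},V_{L_k})+H(W^{(k)},V_{L_k})-H(V_{L'}).
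\]
Given $L'$, either of $V_L$ and $V_{L_k}$ determines $V_{L'}$. The first two terms on the right are therefore each at most $H(L')\dotleq0$. Since $(V_L,V_{L_k})$ determines $V_{L\vee L_k}$, inequality \eqref{eq:diff} proves \eqref{eq:depth} with the factor $N_k$.

Applying this bound with $L\vee L_k$ in place of $L$ shows that $H(W^{(k)}|V_{L\vee L_k})\dotleq0$. Moreover, given $V_L$, $U$, $L_k$ and $\lfloor\bm{X}\rfloor$, the variable $V_{L\vee L_k}$ is specified by $2s(L_k(t)-L(t))^+$ bits for each $t$. These two facts prove \eqref{eq:depth} with the factor $s$.
\end{proof}

\begin{remark}
For linear schemes, Lashgari, Avestimehr and Suh \cite{LAS} single out the time slots in which a receiver can recover all transmitted symbols. The vector $L_k$ plays a similar role for arbitrary codes, for which it must be allowed to depend on the messages. \hfill$\lozenge$
\end{remark}

\subsection{Finite Precision Outer Bound: Proof of Theorem \ref{th:finite}}
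\label{sec:conv2}
Let $L^0=0$, $L^k=L_1\vee\cdots\vee L_k$ and $b_k=|L^k|$. In the ordered regime, $0=b_0\leq\cdots\leq b_K$ and $b_k\leq2\ell_k\leq\lambda_k$. Fix $\mathcal{S}$, and let $U_k$ consist of $W^{(1)},\ldots,W^{(k-1)}$ and all messages outside $\mathcal{S}$. Then $U_k$ determines the codeword of every antenna outside $\bigcup_{j\in\mathcal{S}:\kappa_j\geq k}\mathcal{A}_j$. The chain rule and Lemma \ref{lem:depth} give
\[
TR(\mathcal{S})\leq\sum_{k=1}^KH\big(W^{(k)},V_{L^k}\,\big|\,V_{L^{k-1}},U_k\big)\dotleq T\sum_{k=1}^K(b_k-b_{k-1})r_k(\mathcal{S}).
\]
The Minkowski sum argument at the end of Section \ref{sec:conv1} completes the converse.

\subsection{Broadcast Outer Bound}
\label{sec:conv3}
In the broadcast regime, for $\bm{\beta}\in\prod_k[0,\lambda_k]$ and $\mathcal{S}\subseteq\langle K\rangle$, define
\[
g_{\bm{\beta}}(\mathcal{S})=\int_0^\infty\min\{\bar N_k:k\in\mathcal{S},\ \beta_k>u\}\,du.
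\]
List the users of $\mathcal{S}$ as $j_1,j_2,\ldots$ in non-decreasing order of $\bar N_k$, and now let $L^i=L_{j_1}\vee\cdots\vee L_{j_i}$. Lemma \ref{lem:depth} with $s=M$ gives
\begin{equation}
\label{eq:bcS}
TR(\mathcal{S})\leq\sum_iH(W_{j_i},V_{L^i}|V_{L^{i-1}})\dotleq T\sum_i\bar N_{j_i}(|L^i|-|L^{i-1}|)=\sum_{t=1}^T\E\, g_{\bm{\beta}(t)}(\mathcal{S}),
\end{equation}
where $\beta_k(t)=2L_k(t)$. The last equality holds because each level $u$ is charged to the first user in the list that reaches it.

The random vectors $\bm{\beta}(t)$ are the same for every $\mathcal{S}$. Take weights $\mathbf{w}\in[0,1]^K$ and let $\mathcal{S}_z=\{k:w_k>z\}$. Integrating \eqref{eq:bcS} over these sets yields
\begin{equation}
\label{eq:bcw}
\sum_kw_kR_k\leq\max_{\bm{\beta}}\Psi(\bm{\beta})+c\log(2+\lambda_{\max}),\qquad\Psi(\bm{\beta})=\int_0^1g_{\bm{\beta}}(\mathcal{S}_z)\,dz.
\end{equation}
We evaluate this maximum in Section \ref{sec:match}.

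\section{Optimality of Layered Superposition}
All codebooks in this section are independent and Gaussian, with entries that are independent across antennas and i.i.d.\ over time. We use the following form of the multiple access coding theorem, proved in Appendix \ref{app:mac}.

\begin{lemma}
\label{lem:mac}
Suppose that receiver $k$ jointly decodes a collection of codewords. It treats as noise other codewords of total power at most $q$ per antenna, where $q\geq1/\gamma_k$. Decoding is reliable if, for every non-empty subcollection, there are $s\in\langle\bar N_k\rangle$ and $p>0$ such that the subcollection has power at least $p$ on each of $s$ antennas, and total rate at most $s(\log(p/q)-c_0)$. Here $c_0=\log(2M+2)$ under Rayleigh block fading, and $c_0$ depends only on $M$, $f_{\max}$ and $\sigma^2$ under finite precision CSIT.
\end{lemma}

\subsection{Achievability in the Ordered Regime}
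\label{sec:ach1}
Fix the levels in \eqref{eq:LS}. By time sharing, it suffices to consider a point $\sum_l(b_l-b_{l-1})\mathbf{v}_l$, where $\mathbf{v}_l$ is a vertex of $\mathcal{P}_l$. By the greedy description, $\mathbf{v}_l$ is obtained by choosing at most $N_l$ antennas and assigning each chosen antenna $m$ to one message $j$ with $m\in\mathcal{A}_j$ and $\kappa_j\geq l$. The $j$-th entry of $\mathbf{v}_l$ counts the antennas assigned to $W_j$.

In layer $l$, each chosen antenna sends a separate part of its message, with power $2^{-b_{l-1}}/K$ and rate $b_l-b_{l-1}-\log K-c_0$. The layer is omitted if this rate is not positive. Receiver $k$ decodes and cancels layers $1,\ldots,k$ in turn. When it decodes layer $l$, the later layers have total power at most $q=2^{-b_l}$ per antenna. We also have $q\geq1/\gamma_k$ and $N_l\leq N_k$, so Lemma \ref{lem:mac} applies.

Every receiver in $\mathcal{B}_j$ decodes layers $1,\ldots,\kappa_j$, and hence recovers $W_j$. The total loss in rate is at most $K\bar N(\log K+c_0)$. This completes the proofs of Theorems \ref{th:rayleigh} and \ref{th:finite}.

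\subsection{Achievability in the Broadcast Regime}
\label{sec:ach2}
Fix an active set and relabel its users as $1,\ldots,p$, with $\lambda_0=0$. It follows from \eqref{eq:Ci} that $C_k\leq C_i+\bar N_k(\lambda_k-\lambda_i)$ for $0\leq i<k$. Let $\tilde C_k=\min_{i\geq k}C_i$, which is non-decreasing with $\tilde C_0=0$. We claim that
\begin{equation}
\label{eq:tilde}
\tilde C_k-\tilde C_j\leq\bar N_k(\lambda_k-\lambda_j),\quad0\leq j<k\leq p.
\end{equation}
Indeed, $\tilde C_j=C_i$ for some $i\geq j$. If $i\geq k$, the left-hand side is zero. Otherwise it is at most $C_k-C_i\leq\bar N_k(\lambda_k-\lambda_i)$, and $\lambda_i\geq\lambda_j$.

Layer $l$ is one codeword, sent from all $M$ antennas with power $2^{-\lambda_{l-1}}/K$ on each. Its rate is $\tilde C_l-\tilde C_{l-1}-\bar N(\log K+c_0)$, and it is omitted if this is not positive. Receiver $k$ decodes layers $1,\ldots,k$ jointly. By \eqref{eq:tilde}, a subcollection whose first layer is $j+1$ has total rate at most $\bar N_k(\lambda_k-\lambda_j-\log K-c_0)$. Lemma \ref{lem:mac} therefore applies with $s=\bar N_k$ and $q=2^{-\lambda_k}$.

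Any $\mathbf{R}\in\mathcal{R}_{\mathcal{K}}$ satisfies $R_1+\cdots+R_k\leq\tilde C_k$ for all $k$. Filling layers of rates $\tilde C_l-\tilde C_{l-1}$ with $W_1,\ldots,W_p$ in order thus places $W_k$ within the first $k$ layers. The reduction of the layer rates costs at most $K\bar N(\log K+c_0)$ in total. Time sharing extends this to all of $\mathcal{R}^{\mathrm{BC}}(\bm{\lambda})$.

\subsection{Matching the Bounds: Proof of Theorem \ref{th:bc}}
\label{sec:match}
We show that $\max\Psi$ in \eqref{eq:bcw} equals $\sum_kw_kR_k'$ for some $\mathbf{R}'\in\mathcal{R}^{\mathrm{BC}}(\bm{\lambda})$. The function $\Psi$ is continuous on a compact set. Choose a maximizer $\bm{\beta}$ whose support $\mathcal{K}$ is as small as possible. If $\mathcal{K}$ is empty, we take $\mathbf{R}'=\mathbf{0}$. Otherwise we proceed in three steps.

\emph{Deeper users have smaller weights.} Suppose that distinct $j,k\in\mathcal{K}$ have $\beta_j\leq\beta_k$ and $w_j\leq w_k$. Then $k$ takes part in every minimum in $\Psi$ in which $j$ takes part. Setting $\beta_j=0$ cannot lower any of these minima, which contradicts the choice of $\mathcal{K}$. We may therefore label $\mathcal{K}$ as $1,\ldots,p$ so that $0<\beta_1<\cdots<\beta_p$ and $w_1>\cdots>w_p$.

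\emph{Each active user reaches its noise floor.} The function $\Psi$ is linear on the polytope given by $0\leq\beta_1\leq\cdots\leq\beta_p$ and $\beta_k\leq\lambda_k$, with all other coordinates zero. We may hence move $\bm{\beta}$ to a maximizing vertex. Its support is still $\mathcal{K}$, by minimality, and its non-zero entries are distinct, by the previous step. A vertex has at least $p$ tight constraints, so $\beta_k=\lambda_k$ for all $k\in\langle p\rangle$. The labeling thus agrees with the SNR order, and $g_{\bm{\beta}}(\langle k\rangle)=C_k$. With $w_{p+1}=0$, we obtain
\begin{equation}
\label{eq:psi}
\Psi(\bm{\beta})=\sum_{k=1}^p(w_k-w_{k+1})\,g_{\bm{\beta}}(\langle k\rangle)=\sum_{k=1}^pw_k(C_k-C_{k-1}).
\end{equation}

\emph{The increments are positive.} Suppose that $C_k\leq C_{k-1}$, and set $\beta_k=0$. For $i<k$, the value $g_{\bm{\beta}}(\langle i\rangle)$ is unchanged. For $i=k$, it becomes $C_{k-1}\geq C_k$. For $i>k$, it cannot decrease, since user $i$ reaches every level that user $k$ reached. This again contradicts the choice of $\mathcal{K}$.

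It follows that $R_k'=C_k-C_{k-1}$ defines a point of $\mathcal{R}_{\mathcal{K}}$, and by \eqref{eq:psi} this point attains $\max\Psi$. Now \eqref{eq:bcw} shows that, for every $\mathbf{R}\in\mathcal{C}$,
\[
\max_{\mathbf{w}\in[0,1]^K}\ \min_{\mathbf{R}'\in\mathcal{R}^{\mathrm{BC}}(\bm{\lambda})}\ \sum_kw_k(R_k-R_k')\leq c\log(2+\lambda_{\max}).
\]
By the minimax theorem, some $\mathbf{R}'\in\mathcal{R}^{\mathrm{BC}}(\bm{\lambda})$ has $\sum_k(R_k-R_k')^+\leq c\log(2+\lambda_{\max})$. The point $\mathbf{R}\wedge\mathbf{R}'$ lies in $\mathcal{R}^{\mathrm{BC}}(\bm{\lambda})$ and is within this $\ell_1$ distance of $\mathbf{R}$. Together with Section \ref{sec:ach2}, this proves Theorem \ref{th:bc}.

\section{Conclusion}
We have shown that layered superposition is approximately optimal for two classes of MIMO networks without CSIT. For ordered receivers and arbitrary message sets, it is within a constant of capacity under Rayleigh block fading, and GDoF optimal under finite precision CSIT. For the $K$-user MIMO BC under finite precision CSIT, it is GDoF optimal for all antenna numbers and SNRs. In each converse, the power levels of the optimal scheme are read off from an arbitrary code.

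Several questions remain. We do not know whether the gap in Theorem \ref{th:bc} can be made constant under Rayleigh fading, or whether the same region holds for longer coherence times. For unordered receivers and general message sets, Lemma \ref{lem:depth} gives one bound for each ordering of the receivers. It is open whether these bounds together are tight.

\appendix
\section{Proof of Lemma \ref{lem:array}}
\label{app:array}
All entropies below are conditioned on $(\bm{G},U)$. They are finite, owing to the Gaussian noise and the power constraint. We use one observation repeatedly. In each coherence block, project the output onto a $d$-dimensional subspace orthogonal to certain columns of $G$, using an orthonormal basis that depends only on those columns. The remaining columns project to an i.i.d.\ $\mathcal{CN}(0,1)$ matrix, and the noise stays white. The result is a virtual array with $d$ antennas that hears only the remaining transmit antennas.

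\emph{Parts (a) and (b).} Monotonicity in $n$ holds because the receive antennas are exchangeable and conditioning reduces entropy. The lower bound in (a) follows by conditioning on $\bm{X}$. The upper bound follows from the maximum entropy bound, as the average received power is at most $M+1$.

By the observation above, the quantity in (b) is the entropy of $i$ coordinates of a rotated output given the others, up to normalization. The quantity in (a) is of the same kind. Lowering the SNR adds independent noise $(Z',Z'')$ to the two groups of coordinates $(A,B)$, and
\[
h(A+Z'|B+Z'')\geq h(A+Z'|B,Z',Z'')=h(A|B).
\]
This proves monotonicity in $\gamma$.

\emph{Part (c).} Let $Y$ be the output of $n+1$ antennas. In each block, let $v,w\in\mathbb{C}^{n+1}$ be non-parallel unit vectors determined by $G$. Denote by $Y_v$, $Y_w$ and $Y_{vw}$ the projections of $Y$ onto $v^\perp$, $w^\perp$ and $\{v,w\}^\perp$, in orthonormal coordinates.

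We can write $Y_v=(Y_{vw},A)$ and $Y_w=(Y_{vw},B)$, where $A$ and $B$ are the components along unit vectors in $\mathrm{span}(v,w)$ orthogonal to $v$ and $w$ respectively. The map $Y\mapsto(Y_{vw},A,B)$ has squared absolute determinant $1-|v^\dagger w|^2$. Submodularity of entropy then gives
\begin{equation}
\label{eq:sub}
h(\bm{Y})+h(\bm{Y}_{vw})\leq h(\bm{Y}_v)+h(\bm{Y}_w)-T\E\log(1-|v^\dagger w|^2).
\end{equation}
Let $g$ be the column of the removed antenna, let $u=g/\|g\|$, and let $v$ be the last standard basis vector. The variable $\xi=|v^\dagger u|^2$ has the $\mathrm{Beta}(1,n)$ law. Hence $\E\log\xi=-\theta_n$ and $\E\log(1-\xi)=-(\theta_n-\theta_{n-1})$.

First take $w=u$. After normalization, the four entropies in \eqref{eq:sub} are $h_{\mathcal{M}}(n+1)$, $h_{\mathcal{M}'}(n-1)$, $h_{\mathcal{M}}(n)$ and $h_{\mathcal{M}'}(n)$, in that order. This proves \eqref{eq:shift}.

Next take $w=Qv$, where $Q=I-2uu^\dagger$ is the reflection in $u^\perp$. Almost surely $\mathrm{span}(v,w)=\mathrm{span}(v,u)$, so $Y_{vw}$ is as before. The projection $Y_w$ consists of the first $n$ coordinates of $QY$. The matrix $QG$ has the same law as $G$, because $Qg=-g$ and $Q$ is a unitary matrix independent of the other columns. The fourth entropy is therefore $h_{\mathcal{M}}(n)$. Finally, $1-|v^\dagger w|^2=1-(1-2\xi)^2=4\xi(1-\xi)$. This proves \eqref{eq:reflect}.

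\section{Proof of Lemma \ref{lem:AI}}
\label{app:AI}
\emph{Proof of \eqref{eq:upper}.} Reveal $(V_L,\lfloor\bm{X}\rfloor)$, at the cost of its entropy. This confines $X(t)$ to a known cube of side $2^{-L(t)}$ in $2M$ real dimensions. After subtracting the image of a corner of this cube, the maximum entropy bound limits the remaining mutual information to
\[
N_k\sum_t\E\log\big(1+2M^2\sigma^2\gamma_k4^{-L(t)}\big)\leq TN_k(2\ell_k-|L|)+TN_k\log(1+8M^2\sigma^2).
\]
Here we used $\gamma_k\leq4^{\ell_k+1}$ and $L(t)\leq\ell_k$.

\emph{Proof of \eqref{eq:lower}.} We begin with the AI argument of \cite{DJ}, written in the energy form that Kaufman used for projections \cite{Kau}. Let $\bm{X}'$ be a conditionally independent copy of $\bm{X}$ given $U$. Let $\E'$ denote expectation over $\bm{X}'$ alone, and put $\Delta(t)=\sqrt{\gamma_k}\,(X(t)-X'(t))$. Then
\begin{align*}
I(\bm{X};\bm{Y}_k|\bm{G}_k,U)&=-\E\log\E'e^{-\sum_t\|G_k(t)\Delta(t)+Z_k(t)\|^2}-TN_k\log e\\
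&\geq-\E\log\E'\E_{\bm{G}_k}e^{-\sum_t\|G_k(t)\Delta(t)\|^2/2}-TN_k\log e.
\end{align*}
The inequality follows from Jensen's inequality over the fading and the noise, together with $\E e^{-|a+Z|^2}\leq e^{-|a|^2/2}$ for $Z\sim\mathcal{CN}(0,1)$.

For each $t$ with $\|\Delta(t)\|\geq1$, select the column of $G_k(t)$ that multiplies the largest entry of $\Delta(t)$. Integrate over all selected coefficients, given the others. By the bounded density assumption, each of them contributes a factor at most $2\pi Mf_{\max}^2/\|\Delta(t)\|^2$. Bounding the factors at all other times by $1$, we get
\begin{equation}
\label{eq:kernel}
\E_{\bm{G}_k}e^{-\sum_t\|G_k(t)\Delta(t)\|^2/2}\leq(4\pi Mf_{\max}^2)^{TN_k}\prod_t(1+\|\Delta(t)\|^2)^{-N_k}.
\end{equation}

We now select the depths. For a fixed $\mathbf{l}\in\langle0:\ell_k\rangle^T$, the values of $([x(t)]_{l(t)})_t$ partition the input sequences into cells. Call two cells neighbors if these values differ by at most one in every real coordinate. This relation is symmetric, and each cell has at most $9^{MT}$ neighbors, including itself.

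Let $p_{\mathbf{l}}$ be the conditional probability, given $U$, of the cell that contains $\bm{X}$. Let $\tilde p_{\mathbf{l}}$ be that of the union of its neighbors. Summing over cells gives $\E[\tilde p_{\mathbf{l}}/p_{\mathbf{l}}]\leq9^{MT}$. By Jensen's inequality, $\Lambda=\sum_{\mathbf{l}}\tilde p_{\mathbf{l}}/p_{\mathbf{l}}$ therefore satisfies
\[
\E\log\Lambda\leq T\log\big(9^M(\ell_k+1)\big)\dotleq0.
\]

For given $\bm{X}$ and $\bm{X}'$, let $l(t)$ be the largest $l\in\langle\ell_k\rangle$ with $\|X(t)-X'(t)\|\leq2^{-l}$, and let $l(t)=0$ if there is none. For this $\mathbf{l}$, the two sequences lie in neighboring cells, and $1+\|\Delta(t)\|^2\geq4^{\ell_k-l(t)-1}$ for every $t$. Consequently,
\begin{align*}
\E'\prod_t(1+\|\Delta(t)\|^2)^{-N_k}&\leq4^{TN_k}\sum_{\mathbf{l}}\tilde p_{\mathbf{l}}\,4^{-N_k\sum_t(\ell_k-l(t))}\\
&\leq4^{TN_k}\Lambda\,\max_{\mathbf{l}}\ p_{\mathbf{l}}\,4^{-N_k\sum_t(\ell_k-l(t))}.
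\end{align*}
Let $L$ attain this maximum. It is a function of $(\bm{X},U)$, and hence a depth vector. Combining the last display with \eqref{eq:kernel} gives
\[
\E[-\log p_L]+TN_k(2\ell_k-|L|)\dotleq I(\bm{X};\bm{Y}_k|\bm{G}_k,U).
\]
Finally, consider the law on the values of $V_L$ that chooses $\mathbf{l}$ uniformly, and then chooses a cell according to its probability given $U$. Entropy is at most cross-entropy, so $H(V_L|U)\leq\E[-\log p_L]+T\log(\ell_k+1)$. This proves \eqref{eq:lower}.

\section{Proof of Lemma \ref{lem:mac}}
\label{app:mac}
Joint decoding of independent random codebooks succeeds if, for each subcollection, the normalized information density given the other decoded codewords exceeds the total rate by a fixed margin, with probability tending to one \cite{Han}. Given the fading, this density is a sum of independent terms with uniformly bounded variances. It is therefore enough to bound the time average of their conditional means.

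Keep $s$ receive antennas. Let $\hat G$ be the corresponding $s\times M$ channel matrix, and let $\check G$ be its $s\times s$ submatrix on the $s$ specified transmit antennas. The signal covariance is at least $p\check G\check G^\dagger$, and the covariance of interference plus noise is at most $q(I+\hat G\hat G^\dagger)$. The conditional mean at time $t$ is thus at least
\[
s\log(p/q)+\log|\det\check G(t)|^2-s\log\big(1+\|\hat G(t)\|_{\mathrm F}^2/s\big).
\]
Under Rayleigh block fading, $\E\log|\det\check G|^2\geq s\E\log|G_{11}|^2>-s$, and the last term has mean at least $-s\log(M+1)$. The law of large numbers proves the claim.

Under finite precision CSIT, concavity shows that the time average of the last term is at least $-s\log(1+M\sigma^2)$ with probability tending to one. For the determinant, we have $|\det\check G|\geq\prod_{i=1}^s|v_i^\dagger g_i|$. Here $g_i$ is the $i$-th column, and $v_i$ is a unit vector orthogonal to, and determined by, the earlier columns.

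Given these columns and the past, the bounded density assumption yields $\Pr(|v_i^\dagger g_i|\leq x)\leq\pi Mf_{\max}^2x^2$. The conditional mean of $|v_i^\dagger g_i|^{-1}$ is then at most $a=2f_{\max}\sqrt{\pi M}$, and so $\E\prod_t|\det\check G(t)|^{-1}\leq a^{sT}$. By Markov's inequality, the time average of $\log|\det\check G(t)|^2$ is at least $-2s\log(2a)$ with probability at least $1-2^{-sT}$. We may take $c_0=2\log(2a)+\log(1+M\sigma^2)+1$.

\end{document}
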